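\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\capi}{\nu^+}
\newcommand{\capo}{\nu^-}
\DeclareMathOperator{\dist}{dist}

\title{A Short Existence Proof for Nash Flows Over Time\\
with Spillback and Kinematic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a real road a queue occupies space, so it can block the roads behind it,
and the space freed at its front needs time to travel back. Sering and Vargas
Koch added both effects to the deterministic queuing model and proved that
\emph{Nash flows over time} still exist and can be assembled from
\emph{spillback thin flows}. We give a short and self-contained proof of this
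theorem, which treats spillback and kinematic waves at once. Explicit formulas
for the node labels reduce the existence of spillback thin flows to a direct
application of Kakutani's theorem. The equilibrium is then built as a solution
of three conditions on labels and cumulative flows. It cannot run into a
deadlock, because a full arc makes a particle wait only for particles that
departed a fixed time earlier.
\end{abstract}

\section{Introduction}\label{sec:intro}

A traffic jam rarely stays on the road where it began. Once that road is
filled, the jam blocks the junction behind it and delays drivers who are
heading elsewhere. This is \emph{spillback}. When the front of the jam starts
to move, the relief reaches its end only later, in a \emph{kinematic
wave}~\cite{LW55}. Both effects tie the state of a road to the past of other
roads, and so it is not obvious that selfish drivers can settle into an
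equilibrium. It is known that they can. The aim of this article is to make the
reason easy to see.

\paragraph{Flows over time.}
We regard traffic as a fluid in a network whose arcs have capacities and
transit times. Such flows over time go back to Ford and
Fulkerson~\cite{FF58}; see the survey by Skutella~\cite{Sku09}. In the
deterministic queuing model, which has its origin in the work of
Vickrey~\cite{Vic69}, flow in excess of the capacity of an arc waits in a
queue of unlimited size.

\paragraph{Dynamic equilibria.}
Koch and Skutella~\cite{KS11} described the derivatives of equilibria in this
model by static flows, the \emph{thin flows with resetting}, and proposed to
construct equilibria phase by phase. Cominetti, Correa and
Larr\'e~\cite{CCL15} proved that thin flows, and hence equilibria, always
exist. Sering and Vargas Koch~\cite{SVK} introduced storage capacities and
kinematic waves and extended the existence theorem to this setting; see
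also~\cite{Ser20}. Later work on spillback has studied the price of
anarchy~\cite{IS20} and the long-term behavior~\cite{ZSN23}.

The proof in~\cite{SVK}, which to our knowledge has not been simplified since,
has three main parts. Spillback thin flows are obtained from a variational
inequality in three groups of variables, together with a priori estimates on
its solutions and a subsequent correction of the labels. The extension step
rests on a series of lemmas about waiting times in general feasible flows.
Finally, outflow rates are bounded from below along chains of full arcs. For
kinematic waves this last part is redone with chains that run backwards in
time, and a further theorem excludes infinite arrival times.

\paragraph{Our contribution.}
We prove the same theorem, including the structure of the phases, and replace
each of the three parts by a short argument.
\begin{enumerate}
\item The labels and spillback factors of a thin flow can be written down in
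terms of the static flow. What remains is a fixed point problem on the flow
polytope, which needs no estimates.
\item We do not maintain a flow over time during the construction. We only
maintain three conditions on labels and cumulative flows, and we check once,
at the end, that they define an equilibrium. Waiting times are never
differentiated.
\item If an arc of storage capacity $\sigma$ is full and the network inflow
rate is $r$, then the next particle waits for one that departed at least
$\sigma/r$ earlier. This delay keeps all labels finite, with or without
kinematic waves, and no chains of full arcs have to be followed.
\end{enumerate}
Beyond elementary analysis, the proof uses only Kakutani's theorem.

Several ingredients are borrowed. The model and the notion of a spillback thin
flow are from~\cite{SVK}, and the construction by phases is
from~\cite{KS11,CCL15}. Our fixed point map follows the one used
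in~\cite{CCL15} for thin flows without spillback, where active and resetting
arcs are also described by label differences. Olver, Sering and Vargas
Koch~\cite{OSVK} identify an equilibrium without spillback with its labels and
cumulative flows, as we do here. Reading a storage constraint as a shift
between cumulative curves goes back to Newell~\cite{New93}, and a volume count
related to our delay appears in the deadlock argument of~\cite{SVK}.

\paragraph{Outline.}
Section~\ref{sec:model} recalls the model. In Section~\ref{sec:thin} we state
the main theorem and show that spillback thin flows exist.
Section~\ref{sec:construction} constructs the Nash flow over time, and
Section~\ref{sec:outlook} concludes. The appendix, which the existence proof
does not use, gives a short argument for the converse direction from Nash
flows to thin flows.

\section{Spillback Model with Kinematic Waves}\label{sec:model}

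A \emph{network} is a finite directed graph $G=(V,E)$ with a source $s$, a
sink $t\ne s$ and an inflow rate $r>0$. (For $r=0$ the zero flow is an
equilibrium.) Each arc $e$ has a transit time $\tau_e\ge0$, a gap transit time
$\eta_e\ge0$, an inflow capacity $\capi_e>0$, an outflow capacity $\capo_e>0$
and a storage capacity $\sigma_e\in(0,\infty]$. As in~\cite{SVK}, every node
is reachable from $s$, every directed cycle has positive transit time, no arc
enters $s$, and the arcs leaving $s$ have $\sigma_e=\infty$ and $\capi_e>r$.
We also assume
\begin{equation}\label{eq:storage}
\sigma_e>\capi_e\,(\tau_e+\eta_e)\qquad\text{for all }e\in E.
\end{equation}
The \emph{spillback model} of~\cite{SVK} is the case $\eta\equiv0$. Their
\emph{kinematic wave model} allows any $\eta$ and assumes
$\sigma_e>\capi_e\tau_e+\max\{\capi_e,\capo_e\}\,\eta_e$, which
implies~\eqref{eq:storage}. Thus both models are covered.

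We write $\xi,\zeta$ for points in time and $\theta,\vartheta,\phi$ for
\emph{particles}, which are named by their departure time at $s$. The sets of
arcs entering and leaving $v$ are $\delta^-(v)$ and $\delta^+(v)$.

\paragraph{Flows over time.}
A \emph{flow over time} $f$ consists of bounded measurable inflow and outflow
rates $f_e^+,f_e^-\colon\R\to[0,\infty)$ that vanish at negative times and
satisfy, for all $\xi\ge0$,
\[
\sum_{e\in\delta^+(v)}f^+_e(\xi)-\sum_{e\in\delta^-(v)}f^-_e(\xi)=
\begin{cases} r&\text{if }v=s,\\ 0&\text{if }v\ne s,t.\end{cases}
\]
The cumulative flows are $F_e^\pm(\xi)\coloneqq\int_0^\xi f_e^\pm$.

\paragraph{Queues and full arcs.}
The \emph{queue} and the \emph{load} of $e$ are
\[
z_e(\xi)\coloneqq F^+_e(\xi-\tau_e)-F^-_e(\xi)
\qquad\text{and}\qquad
d_e(\xi)\coloneqq F^+_e(\xi)-F^-_e(\xi-\eta_e).
\]
The load counts the flow on the arc and the gaps that are still traveling
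upstream. The arc is \emph{full} at time $\xi$ if $d_e(\xi)\ge\sigma_e$.

\paragraph{Flow bounds.}
The \emph{inflow bound} and the \emph{push rate} of $e$ are
\begin{align*}
b^+_e(\xi)&\coloneqq
\begin{cases}\min\{f_e^-(\xi-\eta_e),\capi_e\}&\text{if $e$ is full at time $\xi$},\\
\capi_e&\text{otherwise,}\end{cases}\\
b^-_e(\xi)&\coloneqq
\begin{cases}\capo_e&\text{if }z_e(\xi)>0,\\
\min\{f_e^+(\xi-\tau_e),\capo_e\}&\text{otherwise.}\end{cases}
\end{align*}
An arc with $f^-_e(\xi)<b^-_e(\xi)$ is \emph{throttled} at time $\xi$.

\paragraph{Feasibility.}
We call $f$ \emph{feasible} if the following hold at every time $\xi$.
\begin{itemize}
\item \emph{Inflow condition:} $f^+_e(\xi)\le b^+_e(\xi)$ for all arcs $e$.
\item \emph{Fair allocation condition:} each node $v$ has a factor $c\in(0,1]$
with $f^-_e(\xi)=\min\{b^-_e(\xi),c\,\capo_e\}$ for all $e\in\delta^-(v)$.
\item \emph{No slack condition:} if an arc entering $v$ is throttled, then
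$f^+_e(\xi)=b^+_e(\xi)$ for some $e\in\delta^+(v)$.
\item \emph{No deadlock condition:} the full arcs with $\eta_e=0$ contain no
directed cycle.
\end{itemize}

\paragraph{Travel and arrival times.}
Flow entering $e$ at time $\xi$ leaves it at the \emph{exit time}
\[
T_e(\xi)\coloneqq\min\{\zeta\ge\xi+\tau_e \mid F^-_e(\zeta)\ge F^+_e(\xi)\},
\]
where $\min\emptyset=\infty$. Clearly $T_e$ is nondecreasing. In a feasible
flow $z_e$ cannot decrease while it is negative, so $z_e\ge0$. Hence a finite
exit time satisfies $F^-_e(T_e(\xi))=F^+_e(\xi)$, and $T_e(\xi)-\xi-\tau_e$ is
the waiting time of~\cite{SVK}.

The \emph{earliest arrival time} $\ell_v(\theta)$ of particle $\theta\ge0$ at
$v$ is the minimum of $T_{e_k}\circ\dots\circ T_{e_1}(\theta)$ over all
$s$-$v$-paths $(e_1,\dots,e_k)$. An arc $e=uv$ is \emph{active} for $\theta$
if $T_e(\ell_u(\theta))=\ell_v(\theta)$, and \emph{resetting} if
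$T_e(\ell_u(\theta))>\ell_u(\theta)+\tau_e$. These arcs form the sets
$E'_\theta$ and $E^*_\theta$, respectively.

\section{Nash Flows Over Time and Spillback Thin Flows}\label{sec:thin}

\paragraph{Nash flows over time.}
A feasible flow over time is a \emph{Nash flow over time} if for all arcs
$e=uv$ and almost all $\xi$
\begin{equation}\label{eq:nash}
f^+_e(\xi)>0\quad\Longrightarrow\quad
\xi=\ell_u(\theta)\text{ for some $\theta$ with }e\in E'_\theta .
\end{equation}

\paragraph{Spillback thin flows.}
Let $(V,E')$ be an acyclic graph in which every node is reachable from $s$,
let $E^*\subseteq E'$, and let $\capo_e>0$ and $b_e>0$ be given for $e\in E'$.
Consider a static $s$-$t$-flow $x'$ of value $r$ on $E'$, labels
$\ell'_v\ge0$ and factors $c_v\in(0,1]$. For $e=uv\in E'$ put
\[
a_e\coloneqq\begin{cases}0&\text{if }e\in E^*,\\ \ell'_u&\text{otherwise,}\end{cases}
\qquad\qquad
\rho_e\coloneqq\max\Bigl\{a_e,\frac{x'_e}{c_v\capo_e}\Bigr\},
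\]
and for $v\in V$ put $m_v\coloneqq\max_{e=vw\in E'}x'_e/b_e$, where
$\max\emptyset=0$. The triple $(x',\ell',c)$ is a \emph{spillback thin flow}
with resetting on $E^*$ and inflow bounds $b_e$ if
\begin{alignat}{2}
\ell'_s&=1/c_s, \tag{TF1}\label{TF1}\\
\ell'_v&=\min_{e=uv\in E'}\rho_e &\qquad&\text{for all }v\ne s,\tag{TF2}\label{TF2}\\
\ell'_v&=\rho_e &&\text{for all }e=uv\in E'\text{ with }x'_e>0,\tag{TF3}\label{TF3}\\
\ell'_v&\ge m_v &&\text{for all }v,\tag{TF4}\label{TF4}\\
\ell'_v&= m_v &&\text{for all $v$ with }c_v<1.\tag{TF5}\label{TF5}
\end{alignat}

We can now state the theorem of Sering and Vargas Koch.

\begin{theorem}\label{thm:main}
Every network has a Nash flow over time. It can be chosen such that all
earliest arrival times are finite and $[0,\infty)$ is partitioned into phases
$[\phi,\phi+\alpha)$ with the following property. On each phase the functions
$\ell_v$ and $x_e\coloneqq F^+_e\circ\ell_u$, for $e=uv$, are affine, and
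their slopes are the labels and the flow of a spillback thin flow on
$(V,E'_\phi)$ with resetting on $E^*_\phi$ and inflow bounds
$b^+_e(\ell_u(\phi))$.
\end{theorem}

The first step is the static problem. Kakutani's theorem~\cite{Kak41} says
that if $K\subseteq\R^n$ is nonempty, compact and convex, and
$\Gamma\colon K\to2^K$ has nonempty convex values and a closed graph, then
$x\in\Gamma(x)$ for some $x\in K$.

\begin{theorem}\label{thm:thin}
For all $(V,E')$, $E^*$, $\capo$ and $b$ as above, a spillback thin flow
exists.
\end{theorem}

\begin{proof}
In this proof $\delta^-(v)$ refers to $E'$. Let $K$ be the polytope of static
$s$-$t$-flows of value $r$ on $E'$. Given $x'\in K$, set
$\ell'_s\coloneqq\max\{1,m_s\}$, and for the other nodes define, in
topological order,
\[
k_v\coloneqq\max_{e\in\delta^-(v)}\frac{x'_e}{\capo_e},
\qquad
\ell'_v\coloneqq\max\Bigl\{k_v,\;m_v,\;\min_{e\in\delta^-(v)}a_e\Bigr\}.
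\]
Give each arc $e=uv$ the score
\[
\gamma_e\coloneqq\max\Bigl\{a_e-\ell'_v,\;\frac{x'_e}{\capo_e}-k_v\Bigr\},
\]
and call it \emph{best} if its score is minimal in $\delta^-(v)$. Let
$\Gamma(x')$ be the set of flows in $K$ that use only best arcs. This set is
convex. It is nonempty, since following best arcs backwards from $t$ leads to
$s$. The scores are continuous in $x'$, so $\Gamma$ has a closed graph. Fix an
$x'\in\Gamma(x')$.

We claim that at every node $v\ne s$ the minimal score is $0$. An arc that
minimizes $a_e$ has $\gamma_e\le0$. If $k_v=0$, no score at $v$ is negative.
If $k_v>0$, an arc attaining $k_v$ has $\gamma_e\ge0$, and it is best because
it carries flow. This proves the claim. In particular $\gamma_e=0$ whenever
$x'_e>0$.

It remains to choose the factors. Put $c_s\coloneqq1/\ell'_s$. For $v\ne s$
there are two cases.
\begin{itemize}
\item If $\ell'_v=\min_{e\in\delta^-(v)}a_e$, put $c_v\coloneqq1$. Each
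$e\in\delta^-(v)$ has $a_e\ge\ell'_v\ge k_v\ge x'_e/\capo_e$, and so
$\rho_e-\ell'_v=a_e-\ell'_v=\gamma_e$.
\item Otherwise $\ell'_v=\max\{k_v,m_v\}>0$. Then flow enters $v$, so $k_v>0$,
and we put $c_v\coloneqq k_v/\ell'_v$. Each $e\in\delta^-(v)$ has
$\rho_e-\ell'_v=\max\{a_e-\ell'_v,\,(x'_e/\capo_e-k_v)/c_v\}$.
\end{itemize}
In both cases $\rho_e-\ell'_v$ has the same sign as $\gamma_e$, so the claim
gives \eqref{TF2} and~\eqref{TF3}. Conditions \eqref{TF1}, \eqref{TF4}
and~\eqref{TF5} hold by construction.
\end{proof}

\section{Construction of Nash Flows Over Time}\label{sec:construction}

In this section $\ell_v$ and $x_e$ are functions that we construct. Only in
Lemma~\ref{lem:flow} will they turn out to be arrival times and cumulative
flows. Primes denote right derivatives. We use freely that a continuous
function whose right derivative is everywhere nonnegative is nondecreasing.

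\paragraph{Schedules.}
Let $0\le\phi\le\infty$. We consider continuous nondecreasing functions
$x_e,\ell_v$ and $(0,1]$-valued functions $c_v$ on $(-\infty,\phi)$ such that
each $\theta<\phi$ starts an interval $[\theta,\theta+\varepsilon)$ on which
$x$ and $\ell$ are affine and $c$ is constant. Negative particles see an empty
network: for $\theta<0$ we prescribe $x_e=0$, $c_v=1$ and
$\ell_v=\theta+\dist_\tau(s,v)$. For $e=uv$ let
\[
\Delta_e\coloneqq\ell_v-\ell_u-\tau_e .
\]
We call $(x,\ell,c)$ a \emph{schedule on $(-\infty,\phi)$} if three conditions
hold at every $\theta<\phi$. The first two are:
\begin{itemize}
\item[(S1)] $\ell_s(\theta)=\theta$, every node $v\ne s$ has an incoming arc
with $\Delta_e\ge0$, and $x'$ is a static $s$-$t$-flow of value $r$ if
$\theta\ge0$.
\item[(S2)] Every arc $e=uv$ has $x'_e\le c_v\capo_e\ell'_v$. Equality holds
if $\Delta_e>0$, and $x'_e=0$ if $\Delta_e<0$.
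\end{itemize}
The sum of $\Delta_e$ along any cycle is negative. Hence the arcs with
$\Delta_e\ge0$ form an acyclic graph, and by (S1) every node is reachable from
$s$ in it. It follows that $\ell_v(\theta)\ge\theta$ and, by (S2), that
$x'_e\le r$.

The third condition needs the outflow of an arc $e=uv$. Since
$x'_e\le\capo_e\ell'_v$, there is a unique Lipschitz function
$F^-_e\colon\R\to\R$ with $F^-_e\circ\ell_v=x_e$ that is constant beyond the
range of $\ell_v$. For $\xi<\sup\ell_v$ let $\theta_v(\xi)$ be the \emph{last}
particle with $\ell_v(\theta)=\xi$. At this particle $\ell'_v>0$, so $F_e^-$
has the right derivative
\begin{equation}\label{eq:out}
f^-_e(\xi)=\frac{x'_e(\theta)}{\ell'_v(\theta)},\qquad\theta=\theta_v(\xi),
\end{equation}
which is constant on a right neighborhood of $\xi$. We say that $e$ is
\emph{full for $\theta$} if
\[
D_e(\theta)\coloneqq x_e(\theta)-F^-_e(\ell_u(\theta)-\eta_e)\ge\sigma_e .
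\]
In that case we put
$b_e(\theta)\coloneqq\min\{f^-_e(\ell_u(\theta)-\eta_e),\capi_e\}$, and
otherwise $b_e(\theta)\coloneqq\capi_e$. An arc can be full for $\theta$ only
if $\ell_u(\theta)-\eta_e<\ell_v(\theta)$. Therefore fullness and
$b_e(\theta)$ are determined by the particles up to $\theta$, and they do not
change when the functions are extended. The third condition is:
\begin{itemize}
\item[(S3)] For every node $u$, all arcs $e\in\delta^+(u)$ have
$x'_e\le b_e\ell'_u$. If $c_u<1$ and $\ell'_u>0$, equality holds for at least
one of them.
\end{itemize}
The prescribed values form a schedule on $(-\infty,0)$.

\paragraph{Spillback acts with a delay.}
The next lemma is the only place in the construction where
\eqref{eq:storage} is used.

\begin{lemma}\label{lem:delay}
Suppose that, in a schedule, $e=uv$ is full for $\theta$, and let
$\vartheta\coloneqq\theta_v(\ell_u(\theta)-\eta_e)$. Then
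$\vartheta\le\theta-\sigma_e/r$ and $b_e(\theta)>0$. This also holds for
$\theta=\phi<\infty$ if $x$ and $\ell$ extend continuously to $\phi$.
\end{lemma}

\begin{proof}
We have $x_e(\theta)-x_e(\vartheta)=D_e(\theta)\ge\sigma_e$, so the first
claim follows from $x'_e\le r$. By (S3) we also have $x'_e\le\capi_e\ell'_u$,
and hence
\[
\sigma_e\le\capi_e\bigl(\ell_u(\theta)-\ell_u(\vartheta)\bigr)
=\capi_e\bigl(\Delta_e(\vartheta)+\tau_e+\eta_e\bigr).
\]
Now \eqref{eq:storage} yields $\Delta_e(\vartheta)>0$. By (S2)
and~\eqref{eq:out}, $f^-_e(\ell_u(\theta)-\eta_e)=c_v(\vartheta)\capo_e>0$.
\end{proof}

\begin{lemma}\label{lem:bounded}
In a schedule on $(-\infty,\phi)$ with $\phi<\infty$, the functions $x$ and
$\ell$ extend continuously to $\phi$.
\end{lemma}

\begin{proof}
The functions are monotone and $x'_e\le r$, so it suffices to bound the labels
from above. Suppose one of them is unbounded. Since $\ell_s$ is bounded, there
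is an arc $e=uv$ such that $\ell_u$ is bounded and $\ell_v(\theta)\to\infty$
as $\theta\uparrow\phi$.

If an arc $e'=vw$ is full for $\theta$, Lemma~\ref{lem:delay} gives
$\ell_v(\theta)\le\ell_w(\phi-\sigma_{e'}/r)+\eta_{e'}$, and the right-hand
side does not depend on $\theta$. So for all $\theta$ close to $\phi$, no arc
leaving $v$ is full, and $\Delta_e>0$. Consider such a $\theta$. If $c_v=1$,
then $\ell'_v=x'_e/\capo_e$ by (S2). If $c_v<1$, then by (S3) either
$\ell'_v=0$ or $\ell'_v=x'_{e'}/\capi_{e'}$ for some arc $e'$. In all cases
$\ell'_v$ is at most $r$ divided by the smallest inflow or outflow capacity.
This contradicts $\ell_v\to\infty$.
\end{proof}

\paragraph{$\alpha$-Extensions.}
Take a schedule on $(-\infty,\phi)$ with $\phi<\infty$, extend $x$ and $\ell$
to $\phi$ by Lemma~\ref{lem:bounded}, and let
\[
E'\coloneqq\{e\mid\Delta_e(\phi)\ge0\},\qquad
E^*\coloneqq\{e\mid\Delta_e(\phi)>0\}.
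\]
By continuity every node $v\neq s$ has an incoming arc in the acyclic set
$E'$, so every node is reachable from $s$ in $(V,E')$. The bounds $b_e(\phi)$
are positive by Lemma~\ref{lem:delay}. Thus Theorem~\ref{thm:thin} provides a
spillback thin flow for these data. Choose any such thin flow $(x',\ell',c)$
and put $x'_e\coloneqq0$ outside $E'$. The \emph{$\alpha$-extension} continues
the schedule on $[\phi,\phi+\alpha)$ with the slopes $x',\ell'$ and the
constant factors $c$.

\begin{lemma}\label{lem:extension}
For all sufficiently small $\alpha>0$ the $\alpha$-extension is a schedule.
\end{lemma}

\begin{proof}
Let $\alpha$ be so small that every $\Delta_e$ with $\Delta_e(\phi)\ne0$ keeps
its sign on $[\phi,\phi+\alpha)$, and let $\theta$ lie in this interval. The
remaining $\Delta_e$ start at $0$ and have slope $\ell'_v-\ell'_u$.

\emph{Condition (S2).}
The inequality $x'_e\le c_v\capo_e\ell'_v$ follows from~\eqref{TF3}. If
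$\Delta_e(\theta)>0$, then $e\in E^*$, or $e\in E'\setminus E^*$ and
$\ell'_u<\ell'_v$. In both cases the inequality $\rho_e\ge\ell'_v$
from~\eqref{TF2} means $x'_e\ge c_v\capo_e\ell'_v$. If $\Delta_e(\theta)<0$,
then $e\notin E'$ or $\rho_e\ge a_e=\ell'_u>\ell'_v$, and so $x'_e=0$
by~\eqref{TF3}.

\emph{Condition (S1).}
As just seen, an arc of $E'$ with $\Delta_e(\theta)<0$ has $\rho_e>\ell'_v$.
So an arc attaining the minimum in~\eqref{TF2} has $\Delta_e(\theta)\ge0$. The
arcs leaving $s$ are never full and have $\capi_e>r$, so $m_s<1$. Now
\eqref{TF1} and~\eqref{TF5} force $c_s=1$ and $\ell'_s=1$.

\emph{Condition (S3).}
By \eqref{TF4} and~\eqref{TF5} it holds with $b_e(\phi)$ in place of
$b_e(\theta)$. It therefore suffices to show, after decreasing $\alpha$, that
$b_e(\theta)\ge b_e(\phi)$, with equality if $x'_e=b_e(\phi)\ell'_u$. If $e$
is not full for $\phi$, then by the continuity of $D_e$ it stays so for a
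while, and $b_e$ is constant. If $e$ is full for $\phi$, then
$f^-_e(\ell_u(\theta)-\eta_e)$ keeps a constant value $\beta$ for a while.
During that time $b_e(\theta)$ is either $\min\{\beta,\capi_e\}=b_e(\phi)$ or
$\capi_e$, and $D_e$ has slope $x'_e-\beta\ell'_u$. If moreover
$x'_e=b_e(\phi)\ell'_u$, then either $b_e(\phi)=\capi_e$, or
$b_e(\phi)=\beta$ and the arc stays full. In both cases
$b_e(\theta)=b_e(\phi)$.
\end{proof}

\paragraph{From schedules to flows over time.}
Now let a schedule on all of $\R$ be given. Every $\ell_v$ maps $\R$ onto
$\R$. For $e=uv$ we already have $F^-_e$ and $f^-_e$. Since
$x'_e\le\capi_e\ell'_u$, the equation $F^+_e\circ\ell_u=x_e$ likewise defines
a Lipschitz function $F_e^+$, with right derivative
\begin{equation}\label{eq:in}
f^+_e(\xi)=\frac{x'_e(\theta)}{\ell'_u(\theta)},\qquad\theta=\theta_u(\xi).
\end{equation}
The functions $F^\pm_e$ vanish at nonpositive times and are the integrals of
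the bounded rates $f^\pm_e$.

\begin{lemma}\label{lem:flow}
The rates $f^\pm_e$ form a Nash flow over time with earliest arrival times
$\ell_v$. Moreover, $E'_\theta=\{e\mid\Delta_e(\theta)\ge0\}$,
$E^*_\theta=\{e\mid\Delta_e(\theta)>0\}$ and
$b^+_e(\ell_u(\theta))=b_e(\theta)$ for $e=uv$.
\end{lemma}

\begin{proof}
\emph{Flow conservation and inflow condition.}
At a node $v$ and a time $\xi$, formulas \eqref{eq:out} and~\eqref{eq:in}
divide the flow $x'(\theta_v(\xi))$ on all incident arcs by the same number.
At $s$ this number is $1$. So (S1) gives flow conservation. For $e=uv$ we have
$d_e(\ell_u(\theta))=D_e(\theta)$ and hence
$b^+_e(\ell_u(\theta))=b_e(\theta)$. So (S3) gives the inflow condition.

\emph{Fair allocation condition.}
Let $e=uv$, $\theta=\theta_v(\xi)$ and $c=c_v(\theta)$. Then
\[
z_e(\xi)=F^+_e\bigl(\ell_u(\theta)+\Delta_e(\theta)\bigr)-F^+_e\bigl(\ell_u(\theta)\bigr),
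\]
so a nonzero $z_e(\xi)$ has the sign of $\Delta_e(\theta)$. Thus (S2) says
that $f^-_e(\xi)\le c\,\capo_e$, that equality holds if $z_e(\xi)>0$, and that
$f^-_e(\xi)=0$ if $z_e(\xi)<0$. Since
$z'_e(\xi)=f^+_e(\xi-\tau_e)-f^-_e(\xi)$, the last fact shows that $z_e$ never
becomes negative. Consequently $z'_e(\xi)\ge0$ whenever $z_e(\xi)=0$, and so
$f^-_e(\xi)\le b^-_e(\xi)$ at all times. If $f^-_e(\xi)<c\,\capo_e$, then this
inequality persists on a right neighborhood of $\xi$, where $z_e$ must
therefore vanish. Then $f^-_e(\xi)=f^+_e(\xi-\tau_e)=b^-_e(\xi)$. Altogether
$f^-_e(\xi)=\min\{b^-_e(\xi),c\,\capo_e\}$.

\emph{No slack condition.}
If this arc $e$ is throttled, then $c<1$. As $\ell'_v(\theta)>0$, condition
(S3) yields an arc $e'\in\delta^+(v)$ with $f^+_{e'}(\xi)=b^+_{e'}(\xi)$.

\emph{No deadlock condition.}
If $e=uv$ has $\eta_e=0$ and is full at time $\xi$, then
$x_e(\theta_u(\xi))-x_e(\theta_v(\xi))=d_e(\xi)>0$. Hence
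$\theta_u(\xi)>\theta_v(\xi)$, which cannot hold all around a cycle.

\emph{Earliest arrival times.}
We claim that for all $e=uv$ and all $\theta$
\begin{equation}\label{eq:exit}
T_e(\ell_u(\theta))=\max\{\ell_v(\theta),\,\ell_u(\theta)+\tau_e\}.
\end{equation}
Because $F^-_e(\ell_v(\theta))=F^+_e(\ell_u(\theta))$, the left side is at
most the right side, and this settles the case $\Delta_e(\theta)\le0$.
Otherwise let $\ell_u(\theta)+\tau_e<\zeta<\ell_v(\theta)$. The particle
$\vartheta=\theta_v(\zeta)$ precedes $\theta$, so
$\Delta_e(\vartheta)\ge\zeta-\ell_u(\theta)-\tau_e>0$, and $f^-_e(\zeta)>0$ by
(S2). Thus $F^-_e$ is strictly increasing on
$[\ell_u(\theta)+\tau_e,\ell_v(\theta)]$ and reaches $F^+_e(\ell_u(\theta))$
only at the right end. This proves~\eqref{eq:exit}.

By~\eqref{eq:exit} and the monotonicity of the exit times, no path takes
particle $\theta$ to $v$ before $\ell_v(\theta)$. A path of arcs with
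$\Delta_e(\theta)\ge0$ arrives exactly then. So the $\ell_v$ are the earliest
arrival times, and \eqref{eq:exit} identifies $E'_\theta$ and $E^*_\theta$.

\emph{Nash flow condition.}
If $f^+_e(\xi)>0$, then $x'_e>0$ at $\theta=\theta_u(\xi)$. Hence
$\theta\ge0$, and $\Delta_e(\theta)\ge0$ by (S2). So $e\in E'_\theta$ and
$\xi=\ell_u(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the schedule on $(-\infty,0)$. By transfinite recursion, apply
Lemma~\ref{lem:extension} as long as $\phi<\infty$, and take unions at limit
stages. Such a union is a schedule, because the conditions at $\theta$ involve
only the particles up to $\theta$ and the right derivatives at $\theta$. Each
step covers a new rational number, so the recursion stops at a countable
ordinal, and it can stop only with $\phi=\infty$. Lemma~\ref{lem:flow} turns
the result into a Nash flow over time, and shows that the intervals added by
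the extensions are phases of the required form.
\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}

The existence of equilibria with spillback comes down to two facts. The labels
of a thin flow are a continuous function of its static flow, and a full arc
refers only to particles that departed a fixed time earlier. The gap transit
times merely shift one argument, which is why kinematic waves need no separate
treatment.

As in~\cite{SVK}, the construction does not show that a bounded interval of
particles meets only finitely many phases. Over an unbounded horizon
infinitely many phases can occur~\cite{ZSN23}. Nor does the fixed point
argument yield an efficient algorithm. It would be interesting to know whether
the explicit labels in Theorem~\ref{thm:thin} help with computing spillback
thin flows, at least in special classes of networks.

\appendix
\section{Appendix: From Nash Flows to Thin Flows}

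Sering and Vargas Koch~\cite{SVK} also show that the derivatives of an
arbitrary Nash flow over time are spillback thin flows. The label differences
$\Delta_e=\ell_v-\ell_u-\tau_e$ give a short proof of this as well. We assume
here that the earliest arrival times are finite. According to~\cite{SVK} this
is automatic, and we do not reprove it. Let $c_v(\xi)$ be the largest factor
that satisfies the fair allocation condition at $v$ at time $\xi$.

\begin{proposition}
Let $f$ be a Nash flow over time with finite earliest arrival times, and let
$x_e\coloneqq F^+_e\circ\ell_u$ for $e=uv$. For almost all $\theta\ge0$, the
values $x'_e(\theta)$, $\ell'_v(\theta)$ and $c_v(\ell_v(\theta))$ form a
spillback thin flow on $(V,E'_\theta)$ with resetting on $E^*_\theta$ and
inflow bounds $b^+_e(\ell_u(\theta))$.
\end{proposition}

\begin{proof}
We first show $x_e=F^-_e\circ\ell_v$, an identity known
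from~\cite{CCL15} for the model without spillback. For $v\ne s$ we have
$\ell_v=\min_{e=uv}T_e\circ\ell_u$, and so $F^-_e\circ\ell_v\le x_e$.
Conversely, by~\eqref{eq:nash}, almost every $\xi<\ell_u(\theta)$ with
$f^+_e(\xi)>0$ equals $\ell_u(\vartheta)$ for some $\vartheta<\theta$ with
$e\in E'_\vartheta$. For these $\xi$ we get
$F^+_e(\xi)=F^-_e(\ell_v(\vartheta))\le F^-_e(\ell_v(\theta))$. Hence
$x_e(\theta)\le F^-_e(\ell_v(\theta))$.

Now \eqref{eq:exit} follows from the definition of $T_e$. So the active arcs
are those with $\Delta_e\ge0$, and the resetting arcs are those with
$\Delta_e>0$. The active arcs form an acyclic graph in which every node is
reachable from $s$. The inflow bounds are positive: if $e$ is full at time
$\xi$, then $z_e(\xi-\eta_e)\ge d_e(\xi)-\capi_e(\tau_e+\eta_e)>0$, and so
$f^-_e(\xi-\eta_e)>0$.

Almost every $\theta>0$ has the following properties.
\begin{itemize}
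\item[(i)] The monotone functions $x_e$ and $\ell_v$ are differentiable at
$\theta$.
\item[(ii)] If $\Delta_e(\theta)=0$, then $\Delta'_e(\theta)=0$. Indeed,
given (i), the exceptions are isolated zeros of $\Delta_e$.
\item[(iii)] If $\ell'_v(\theta)>0$, then at time $\ell_v(\theta)$ all
$F^\pm_e$ have derivative $f^\pm_e$ and \eqref{eq:nash} holds. This is because
a function that is differentiable at each point of a set and maps it to a null
set has derivative zero almost everywhere on that set~\cite{SV69}.
\end{itemize}
Fix such a $\theta$ and write $c_v$ for $c_v(\ell_v(\theta))$. By (iii), and
since the $F_e^\pm$ are Lipschitz,
\[
x'_e=f^+_e(\ell_u(\theta))\,\ell'_u=f^-_e(\ell_v(\theta))\,\ell'_v .
\]
So $x'$ is a static $s$-$t$-flow of value $r$. If $x'_e>0$, then $\ell'_u>0$,
so no other particle has the label $\ell_u(\theta)$, and \eqref{eq:nash} gives
$e\in E'_\theta$.

Condition \eqref{TF1} holds as $\ell'_s=c_s=1$, and \eqref{TF4} follows from
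the inflow condition. If $c_v<1$, some arc entering $v$ is throttled, so some
arc $e$ leaving $v$ has $x'_e=b^+_e(\ell_v(\theta))\,\ell'_v$. If $\ell'_v>0$,
this arc carries flow and is active, which gives~\eqref{TF5}. If $\ell'_v=0$,
then \eqref{TF5} follows from~\eqref{TF4}.

For \eqref{TF2} and~\eqref{TF3} we show that \emph{every} active arc $e=uv$
has $\rho_e=\ell'_v$. Fair allocation gives $x'_e\le c_v\capo_e\ell'_v$. This
suffices if $\Delta_e=0$, since then $\ell'_u=\ell'_v$ by (ii). It also
suffices if $\Delta_e>0$ and $\ell'_v=0$. Finally, let $\Delta_e>0$ and
$\ell'_v>0$. For $\vartheta$ slightly larger than $\theta$ we have
$\ell_u(\vartheta)+\tau_e\le\ell_v(\theta)<\ell_v(\vartheta)\le
T_e(\ell_u(\vartheta))$, and therefore
\[
F^-_e(\ell_v(\theta))<F^+_e(\ell_u(\vartheta))\le F^+_e(\ell_v(\theta)-\tau_e).
\]
So $z_e(\ell_v(\theta))>0$, and fair allocation gives
$x'_e=c_v\capo_e\ell'_v$.
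\end{proof}

\end{document}
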